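# Random initializations succeed at every polynomial degree: sharp asymptotics for mean field community detection

Claude

*Autonomous unpublished manuscript*

## Abstract

Mean field variational inference is often started at random, yet little is known about where its iterates then go. For the stochastic blockmodel with two equal classes, Sarkar, Wang and Mukherjee gave a lower bound on the probability that batch coordinate ascent (BCAVI) with fixed parameters finds the classes from independent Bernoulli(1/2) labels. Their theorem requires average degree $d\gg\sqrt n\log n$. We analyze the same algorithm and initialization whenever $n^\epsilon\le d=o(n)$. If $d^{k-1}\ll n\ll d^k$, the probability of exact recovery converges to $1-\frac2\pi\arctan\varrho_k$, where $\varrho_k$ is explicit and decreases geometrically in $k$. At the boundaries $d^k\asymp n$ we give a lower bound. The case $k=2$ shows that the earlier bound is sharp, and the other cases show that a random start is more reliable on sparser graphs.

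## 1 Introduction

Variational inference replaces an intractable posterior by the best approximation from a simple family, and mean field takes this family to be the product measures [3]. The resulting optimization problem is not convex. Consistency of its global optimum, which is known for the stochastic blockmodel (SBM) [2], therefore says little about what coordinate ascent returns.

Most algorithmic guarantees for the SBM assume an informative start. In [18], BCAVI is shown to attain the minimax rate when it starts near the truth. A thresholded version is treated in [13] for bounded degrees, from labels correlated with the truth. Variational EM with a spectral start is analyzed in [14].

Uninformative starts were studied by Sarkar, Wang and Mukherjee [16]. For fixed parameters and $d\gg\sqrt n\log n$, their Theorem 7 bounds the probability of convergence to the truth from below by a constant larger than $1/2$. In [17], a pairwise variational family is shown to succeed with probability tending to one, again for $d\gtrsim\sqrt n\log n$ and with graph splitting in the analysis. The scale $\sqrt n$ has a simple source. A random start has overlap of order $n^{-1/2}$ with the truth, and an update multiplies the overlap by about $\sqrt d$. When $d\gg\sqrt n$, one update lifts the signal above the noise. At lower degrees one must follow a vanishing signal through several nonlinear updates, all of which use the same graph.

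The same obstacle arises for majority dynamics on Erdős–Rényi graphs, where the $\sqrt d$ heuristic is due to [1]. After progress in [6, 7, 10, 11], Goel and Sah [8] proved unanimity for all $d\ge n^\epsilon$. Their theorem does not apply to BCAVI, which has soft labels and a global repulsive term. Moreover, two signals compete in BCAVI, one pointing to the truth and the other to a trivial labeling, so their growth rates have to be compared precisely.

In this paper we make that comparison at every polynomial degree, with no change to the algorithm and no graph splitting. To our knowledge, this is the first recovery guarantee for BCAVI from an uninformative start below degree $\sqrt n$. We compute the gradient of the iterates with respect to the initialization and then apply a Poincaré inequality. The gradient is controlled by a local limit law for the logits. To prove that law we reveal edge counts into classes of nodes with a common history, a device also central to [8]. We use it only for a small set of nodes at a time, which avoids the graph enumeration needed there. The final contraction step follows [16, 18].

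## 2 Setup and preliminaries

The $n$ nodes form two communities $\mathcal C_+,\mathcal C_-$ of size $n/2$, with label vector $\sigma\in\{\pm1\}^n$. The adjacency matrix $A$ is symmetric with zero diagonal. Its entries above the diagonal are independent Bernoulli variables, with mean $p$ within communities and $q$ between them. Write $P=\mathbb EA$ and $d=n(p+q)/2$.

### 2.1 Mean field updates with fixed parameters

Let $\psi_i$ be the variational probability that $i\in\mathcal C_+$. Given deterministic working values $\hat p>\hat q$, put
$$t_n=\frac12\log\frac{\hat p(1-\hat q)}{\hat q(1-\hat p)},\qquad \lambda=\frac1{2t_n}\log\frac{1-\hat q}{1-\hat p},\qquad W=A-\lambda(J-I),$$
where $J=\mathbf 1\mathbf 1^\top$. The BCAVI update of [16] sets the vector of logits of $\psi^{(s+1)}$ to $4t_nW(\psi^{(s)}-\frac12\mathbf 1)$. In terms of $x^s=2\psi^{(s)}-\mathbf 1$, it reads
$$x^{s+1}=\tanh(t_nWx^s).\tag{1}$$
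The $\psi_i^{(0)}$ are i.i.d. Bernoulli(1/2) and independent of $A$. We assume throughout that
$$p\to0,\quad \frac{p-q}{p+q}\to\beta\in(0,1),\quad t_n\to t\in(0,\infty),\quad \frac{n\lambda}{d}\to\ell,\quad |1-\ell|<\beta.\tag{2}$$
The last condition says that $\lambda$ lies between $q$ and $p$, with gaps of order $p$.

## 3 Main results

Proofs are given in the Appendix. Put $\alpha=1-\ell$, and define the $1$-periodic function
$$\vartheta(z)=\frac t2\sum_{j\in\mathbb Z}\operatorname{sech}^2\big(t(j+z)\big),$$
which is even and has mean one. The results involve three ratios,
$$r=\frac\alpha\beta,\qquad r_0=\frac{1-\ell\vartheta(0)}\beta,\qquad r_*=\max_z\frac{|1-\ell\vartheta(z)|}\beta.$$

**Proposition 1.** *If $(\hat p,\hat q)=(p,q)$, then the conditions on $t_n$ and $\lambda$ in (2) hold with $t=\operatorname{artanh}\beta$ and $\ell=\beta/t$. In this case $r=\coth t-1/t\in(0,1)$ and $\max(r,|r_0|)\le r_*<1$.*

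The initialization matters only through $T=\mathbf 1^\top x^0$ and $Z=\sigma^\top x^0$. The next proposition is the main technical result.

**Proposition 2 (Linear response).** *Fix $k\ge2$, and suppose that $d^{k-1}=o(n)$ and $n=O(d^k)$. There is a deterministic $\Gamma\asymp d^{(k-1)/2}$ such that*
$$\sigma^\top x^{k-1}=\Gamma\big(\beta^{k-1}Z+o_P(\sqrt n)\big),\qquad \mathbf 1^\top x^{k-1}=\Gamma\big(\alpha^{k-2}\Lambda+o_P(\sqrt n)\big),$$
*where $\Lambda=\int_0^T(1-\ell\vartheta(\lambda z))\,dz$.*

We consider two outcomes, in which $c_0>0$ is a constant depending only on $\beta,t,\ell$.

- **Recovery, $\mathcal S_k$:** for one of $z\in\{\mathbf 1_{\mathcal C_+},\mathbf 1_{\mathcal C_-}\}$, we have $\|\psi^{(s)}-z\|_\infty\le e^{-c_0d}$ for all $s\ge2k+2$.
- **Collapse, $\mathcal U_k$:** every $\psi^{(s)}$ with $s\ge2k+2$ is within $e^{-c_0d}$ of $\mathbf 0$ or $\mathbf 1$ in the same norm.

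**Theorem 3 (Convergence for random initializations).** *Assume (2) and fix $k\ge2$. Let $\varrho_2=r^2$, and let $\varrho_k=|r_0||r|^{k-1}$ for $k\ge3$.*

*(a) Suppose that $d^{k-1}\ll n\ll d^k$. With probability tending to one, $\mathcal S_k$ occurs if $|Z|>\varrho_k|T|$ and $\mathcal U_k$ occurs otherwise. Consequently*
$$\mathbb P(\mathcal S_k)\to1-\frac2\pi\arctan\varrho_k,\qquad \mathbb P(\mathcal U_k)\to\frac2\pi\arctan\varrho_k.$$

*(b) Suppose that $d^k\asymp n$. Then $\liminf\mathbb P(\mathcal S_k)\ge1-\frac2\pi\arctan\varrho$, where $\varrho=\varrho_k$ if $k\ge3$ and $\varrho=r_*|r|$ if $k=2$.*

**Remark 1.** The lower bound in [16] is $1-\pi^{-1}(\arctan c_\ell-\arctan c_\ell^{-1})$. As the slack parameters there tend to zero, their constant $c_\ell$ tends to $(1+r^2)/(1-r^2)$, and the bound becomes $1-\frac2\pi\arctan r^2$. The case $k=2$ thus shows that it is sharp. The theorem also covers working values with $(p+q)/2<\lambda<p$, which Corollary 8 of [16] excludes.

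**Remark 2.** The factor $r_0$ is a lattice effect. The vector $Ax^0$ has integer entries, and for $d\ll\sqrt n$ the shift $\lambda T$ tends to zero. The response to this shift is therefore governed by a sum of $\operatorname{sech}^2$ over the integers rather than by an integral. From the second update on, the soft labels remove the lattice.

**Corollary 4 (All polynomial degrees).** *Use the true parameters. Suppose that $d\ge n^\epsilon$ and $d^{k-1}=o(n)$, for fixed $\epsilon>0$ and $k\ge2$. Then*
$$\liminf\mathbb P\big(\mathcal S_{\lceil1/\epsilon\rceil}\big)\ge1-\frac2\pi\arctan r^{k-1}>\frac12.$$

In particular, for $d=n^\gamma$ the limiting failure probability is exponentially small in $1/\gamma$.

## 4 Numerical results

The table evaluates the limiting failure probability in Theorem 3(a) for $d=n^\gamma$ and the true parameters. The entries come from the formula and are not simulations. Only the first column of probabilities lies in the range of [16].

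| $p/q$ | $r$ | $r_0$ | $\frac12<\gamma<1$ | $\frac13<\gamma<\frac12$ | $\frac14<\gamma<\frac13$ | $\frac15<\gamma<\frac14$ |
|---|---|---|---|---|---|---|
| 3 | 0.180 | 0.180 | 0.021 | 0.0037 | 0.00066 | 0.00012 |
| 16 | 0.412 | 0.395 | 0.107 | 0.043 | 0.018 | 0.0073 |

## 5 Discussion

Sparsity helps because it prolongs the phase in which the signal grows linearly. Each further update in that phase favors the true labels over the trivial ones by a factor $1/|r|$. In Theorem 3(a) the outcome is asymptotically determined by the initialization alone. Hence $M$ independent restarts on one graph all fail with limiting probability $(\frac2\pi\arctan\varrho_k)^M$, and a failed run is easy to recognize.

Several cases remain open. We do not find the exact limit when $d^k\asymp n$, and we do not treat working parameters computed from $A$. A diagonal argument applied to Corollary 4 gives some sequence $d=n^{o(1)}$ along which the recovery probability tends to one. However, we do not track the dependence of our constants on $k$, and we make no claim for polylogarithmic degrees.

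## Appendix A. Conventions and standard tools

Fix $k\ge2$ with $d^{k-1}=o(n)$ and $n=O(d^k)$. Put $s_*=k-2$, except in the proof of Theorem 3(b), where $s_*=k-1$. In either case
$$d^{s_*+1}=O(n),\qquad\text{so } d=O(\sqrt n)\text{ if }s_*\ge1.\tag{3}$$
Set $B=\log^2n$, $B_0=\sqrt{\log n}$ and $m=\lceil d^{3/5}\rceil$. An event holds *w.o.p.* (with overwhelming probability) if it fails with probability $n^{-\omega(1)}$. Constants $c,C>0$ may depend on $k$ and on the assumed asymptotics, and subscripts show any further dependence. The letter $\mathcal C$ denotes either community, $\varphi_\tau$ is the $N(0,\tau^2)$ density, and $\|\cdot\|_\infty$ of a matrix is its largest absolute row sum.

**Truncation.** Let $\chi$ be a smooth even cutoff with bounded derivative, equal to one on $[1-B,B-1]$ and supported in $[-B,B]$. Let $f$ be the odd function with $f'(y)\propto\chi(y)\operatorname{sech}^2(t_ny)$ and $f(B)=1$. Then
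$$f(y)=\operatorname{sign}y\ \text{ for }|y|\ge B,\qquad f'(y)+|f''(y)|\le Ce^{-c|y|},$$
and $\sup|f-\tanh(t_n\,\cdot)|=n^{-\omega(1)}$. Since $\|W\|_\infty\le n$, using $f$ in (1) changes the first $k+1$ iterates by $n^{-\omega(1)}$. For these iterates we use $f$, and write
$$h^s=Wx^s,\qquad x^{s+1}=f(h^s),\qquad D_s=\operatorname{diag}f'(h^s).$$

**Systems.** A *system* is either the original pair $(x^0,A)$ or a copy in which one variable is pinned to a deterministic value. We may pin $x^0_a=y\in[-1,1]$, or $A_{ab}=A_{ba}=y\in[0,1]$. The one or two nodes involved are *marked*. The symbols $P,T,Z$ always refer to the original system. All estimates in Lemmas 5–10 are uniform over systems.

**Signal and noise.** With $\alpha_n=1-n\lambda/d$ and $\beta_n=(p-q)/(p+q)$, we have
$$h^s_j=\sqrt d\,\big(u^s_{\sigma_j}+\zeta^s_j\big)+O(d/n),\tag{4}$$
where
$$u^s_\pm=\frac{\sqrt d}n\big(\alpha_n\mathbf 1^\top x^s\pm\beta_n\sigma^\top x^s\big),\qquad \zeta^s=\frac{(A-P)x^s}{\sqrt d}.$$
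Write $\bar u^s=\max|u^s_\pm|$.

**Standard tools.** Besides the Bernstein, Chernoff and Efron–Stein inequalities [4], and Hoeffding's inequality for sampling without replacement [9], we use the following facts.

- **(F1)** W.o.p., every node $i$ has $\sum_{j\in\mathcal C}P_{ij}+O(\sqrt d\log n)$ neighbors in $\mathcal C$, and $\|A-P\|_{\rm op}\le C\sqrt d$. In particular $\|\zeta^s\|_2^2\le Cn$. The norm bound holds for the median by [12, Theorem 5.2], and then w.o.p. by Talagrand's inequality for convex Lipschitz functions [4].
- **(F2)** If $X$ is a sum of independent Bernoulli variables with mean $\mu$ and variance $\tau^2$, then $\sup_{j\in\mathbb Z}|\mathbb P(X=j)-\varphi_\tau(j-\mu)|\le C/\tau^2$. This is Platonov's local limit theorem; see [15].
- **(F3)** Let $F(x^0,A)$ be odd in $x^0$, and let $\mathsf D_aF=\frac12(F|_{x_a^0=1}-F|_{x_a^0=-1})$. For $w\ge2$,
$$\|F\|_{L^w}^2\le C_w\sum_a\|\mathsf D_aF\|_{L^w}^2.$$
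Indeed, $\mathbb E[F\mid A]=0$, and revealing $x^0$ one coordinate at a time gives martingale increments $x_a^0\,\mathbb E[\mathsf D_aF\mid A,x^0_1,\dots,x^0_{a-1}]$. Now apply the Burkholder [5] and Minkowski inequalities.

## Appendix B. Proofs of main results

These proofs use Lemmas 5–11, which are stated and proved independently in Appendix C.

**Proof of Proposition 1.** The values of $t,\ell,r$ follow by expanding the logarithms, and $0<\coth t-1/t<\min(1,t/3)$. Since $\vartheta$ has mean one, $r_*\ge\max(r,|r_0|)$.

The sum of a unimodal function over a shifted copy of $\mathbb Z$ differs from its integral by at most its maximum. So $|\vartheta-1|\le t/2$, and $(1-\ell\vartheta)/\beta$ is within $1/2$ of $r$. It is therefore above $-1$, and it is below $1$ if $t\le\log2$. If $t>\log2$, then $\operatorname{sech}^2y\ge e^{-2|y|}$ gives
$$\ell\vartheta(z)\ge\frac{\beta e^{-t}}{1-e^{-2t}}=\frac{e^{-t}}{1+e^{-2t}}>\frac{2e^{-2t}}{1+e^{-2t}}=1-\beta.$$
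Thus $r_*<1$ in both cases. ∎

**Proof of Proposition 2.** Let $\Gamma=\prod_{s=0}^{k-2}(\kappa_s\sqrt d)$, with $\kappa_s\asymp1$ from Lemma 10. In the system with $x_a^0=y$, the chain rule gives
$$\partial_y(z^\top x^{k-1})=\big[WD_0WD_1\cdots WD_{k-2}\,z\big]_a$$
for any fixed vector $z$. Take $z=\sigma$ or $z=\mathbf 1$. Apply Lemma 10(a) to the factors from right to left, and Lemma 10(b) to the leftmost factor. The errors are propagated using $\|WD_s\|_\infty\le C\sqrt d$ from Lemma 6. This gives, uniformly in $a$ and $y$,
$$\begin{aligned}\partial_y(\sigma^\top x^{k-1})&=\Gamma\big(\beta^{k-1}\sigma_a\,\vartheta(y-\lambda T)+o_P(1)\big),\\ \partial_y(\mathbf 1^\top x^{k-1})&=\Gamma\big(\alpha^{k-2}[\vartheta(y-\lambda T)-\ell\vartheta(\lambda T)]+o_P(1)\big).\end{aligned}$$
By Lemma 7 the error terms are bounded in $L^4$, so they tend to zero in $L^2$.

The operator $\mathsf D_a$ is the average of $\partial_y$ over $y\in[-1,1]$, and the average of $\vartheta(y-\lambda T)$ is one. Also $\mathsf D_aZ=\sigma_a$ and $\mathsf D_a\Lambda=1-\ell\vartheta(\lambda T)+O(\lambda)$. Hence each of the functions
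$$F=\sigma^\top x^{k-1}-\Gamma\beta^{k-1}Z,\qquad F=\mathbf 1^\top x^{k-1}-\Gamma\alpha^{k-2}\Lambda$$
satisfies $\max_a\|\mathsf D_aF\|_{L^2}=o(\Gamma)$. Both are odd in $x^0$, so (F3) gives $\|F\|_{L^2}=o(\Gamma\sqrt n)$. ∎

**Proof of Theorem 3.** By Proposition 2,
$$u_\pm^{k-1}=\beta^k\Gamma\sqrt{d/n}\,\Big(\frac{r^{k-1}\Lambda/\beta\pm Z}{\sqrt n}+o_P(1)\Big),\tag{5}$$
and the prefactor has order $(d^k/n)^{1/2}$. The pair $(T,Z)/\sqrt n$ converges in law to two independent standard normals. So $\mathbb P(|Z|>\varrho|T|)\to1-\frac2\pi\arctan\varrho$ for every $\varrho\ge0$.

We have three estimates for $\Lambda$.

- If $k\ge3$, then $\lambda\sqrt n\to0$, so $\Lambda/\beta=r_0T+o_P(\sqrt n)$.
- If $k=2$ and $d\gg\sqrt n$, then periodicity gives $\Lambda/\beta=rT+O(1/\lambda)=rT+o(\sqrt n)$.
- In all cases $|\Lambda|/\beta\le r_*|T|$.

*Part (a).* The prefactor in (5) diverges, so $\min|u^{k-1}_\pm|\to\infty$ in probability. Outside an event of probability $o(1)$, the two signals have opposite signs exactly when $|Z|>\varrho_k|T|$. Lemma 11 now gives the claim. If $\alpha=0$, then $\varrho_k=0$ and only the case of opposite signs arises.

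*Part (b).* Fix $\eta>0$, and work on the event $\{\varrho|T|+\eta\sqrt n\le|Z|\le\sqrt n/\eta\}$. By (5) there is $\delta=\delta(\eta)>0$ such that, outside an event of probability $o(1)$, the signals $u_\pm^{k-1}$ have opposite signs and absolute values in $[\delta,1/\delta]$. Suppose that $u_+^{k-1}>0$; the other case is symmetric.

Let $g$ be smooth, odd and nondecreasing, with $g(z)=1$ for $z\ge\delta/4$. By (4), a node $j\in\mathcal C_+$ with $\zeta_j^{k-1}\ge-3\delta/4$ has $x_j^k=1$. Hence $x_j^k\ge g(\zeta_j^{k-1})$ on all of $\mathcal C_+$, and the difference is $2$ when $\zeta_j^{k-1}\in[-3\delta/4,-\delta/4]$. By (4) and Lemma 6(b), at least $c_\delta n$ nodes of $\mathcal C_+$ satisfy this last condition. By Lemma 9(b), the average of $g(\zeta_j^{k-1})$ over $\mathcal C_+$ is $o_P(1)$.

The mean $\mu_+$ of $x^k$ over $\mathcal C_+$ is therefore at least $c_\delta$. In the same way, the mean $\mu_-$ over $\mathcal C_-$ is at most $-c_\delta$. Since $|\alpha|<\beta$ and
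$$u^k_\pm=\tfrac12\sqrt d\,\big[(\beta_n+\alpha_n)\mu_\pm-(\beta_n-\alpha_n)\mu_\mp\big],$$
the signals at time $k$ diverge with opposite signs. Lemma 11 gives $\mathcal S_k$. Finally let $\eta\to0$. ∎

**Proof of Corollary 4.** Every subsequence has a further subsequence on which part (a) or (b) of Theorem 3 applies, with an index $k'$ satisfying $k\le k'\le\lceil1/\epsilon\rceil$. By Proposition 1, the relevant constant $\varrho_{k'}$ or $\varrho$ is at most $r^{k'-1}\le r^{k-1}<1$. ∎

## Appendix C. Supporting lemmas

### C.1 Revealing the edges of a small set

Let $N(i)=\{j:A_{ij}=1\}$. A *test set* is a community $\mathcal C$ or a set $N(i)\cap\mathcal C$. W.o.p. every test set has at least $m$ elements, and we split it by a fixed rule into *blocks* of sizes between $m$ and $2m$. A block is either deterministic or determined by row $i$ of $A$. In the second case we call $i$ its *root*.

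Let $\mathcal I$ be a block or a single node. Let $Q$ consist of the marked nodes and the root, if there is one, and put $V_0=[n]\setminus(\mathcal I\cup Q)$. Call the entries $A_{jl}=A_{lj}$ with $j\in\mathcal I$ and $l\in V_0$ *hidden*. Let $\mathcal F_{-1}$ be generated by $x^0$ and all other entries. Given $\mathcal F_{-1}$, the hidden entries are independent Bernoulli$(P_{jl})$ variables.

Starting from $\bar x^0=x^0$, define
$$\bar h^s=W\bar x^s,\qquad \hat h^s_l=\bar h^s_l-\sum_{j\in\mathcal I}A_{lj}\bar x^s_j,\qquad V_{s+1}=\{l\in V_s:|\hat h^s_l|\ge2B\}.$$
Put $\bar x_l^{s+1}=\operatorname{sign}\hat h_l^s$ for $l\in V_{s+1}$, and $\bar x_l^{s+1}=f(\bar h_l^s)$ for all other nodes.

Partition $V_s$ into *$s$-classes* according to the sign vector $(\sigma_l,\bar x_l^0,\dots,\bar x_l^s)$. Let $\mathcal F_s$ be generated by $\mathcal F_{s-1}$, the hidden entries with $l\notin V_s$, and the counts $n_{j\mathcal K}=|N(j)\cap\mathcal K|$ for $j\in\mathcal I$ and $s$-classes $\mathcal K$.

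**Lemma 5.** *Let $s\le s_*$.*

*(a) The $s$-classes, $\bar x^s$, $(\hat h^s_l)_{l\in V_s}$ and $(\bar h^s_l)_{l\notin V_s}$ are $\mathcal F_s$-measurable. Given $\mathcal F_s$, the sets $N(j)\cap\mathcal K$ are independent uniform subsets of $\mathcal K$ of sizes $n_{j\mathcal K}$.*

*(b) On the event $\mathcal E=\{\sum_{j\in\mathcal I}A_{lj}\le B_0\text{ for all }l\in V_0\}$, the sequences $\bar x$ and $x$ coincide. This event is sure if $|\mathcal I|=1$, and it holds w.o.p. if $d=O(\sqrt n)$.*

*(c) If $j\in\mathcal I$ and $\phi:V_s\to[-1,1]$ is $\mathcal F_s$-measurable, then w.o.p. $\sum_{l\in V_s}(A_{jl}-P_{jl})\phi_l=O(\sqrt d\log n)$.*

*Proof.* (a) For $s=0$, the conditional law is as stated because $P_{jl}$ is constant on each class. Suppose that (a) holds for $s$. Each $s$-class then splits, in an $\mathcal F_s$-measurable way, into at most two $(s+1)$-classes and a remainder. Passing to $\mathcal F_{s+1}$ reveals the neighbors in the remainder and their numbers in the two classes. This preserves independence and uniformity, and it determines $\bar x^{s+1}$. At any time $s$, the sum $\sum_{l\in V_s}A_{jl}\bar x^s_l$ for $j\in\mathcal I$ is a signed sum of counts. The other quantities involve no unrevealed entries.

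(b) On $\mathcal E$, the bound $|\hat h^s_l|\ge2B$ implies $f(\bar h_l^s)=\operatorname{sign}\hat h_l^s$. If $d=O(\sqrt n)$, then $mp=O(n^{-1/5})$, so $\mathbb P(\mathcal E^c)\le n(2mp)^{B_0}=n^{-\omega(1)}$.

(c) Let $\phi_{\mathcal K}$ be the mean of $\phi$ on $\mathcal K$. By (a), (F1) and Hoeffding's inequality, w.o.p.
$$\sum_{l\in\mathcal K}A_{jl}\phi_l=n_{j\mathcal K}\phi_{\mathcal K}+O(\sqrt d\log n).$$
Moreover $n_{j\mathcal K}=\sum_{l\in\mathcal K}P_{jl}+O(\sqrt d\log n)$ w.o.p. For $s=0$ this is Bernstein's inequality, and for $s\ge1$ it is (c) at time $s-1$ with $\phi=\mathbf 1_{\mathcal K}$. Sum over the at most $2^{s+2}$ classes. ∎

### C.2 A local limit law for the logits

Call a time $s$ *regular* if, for every system and every block $\mathcal I$, there are a σ-field $\mathcal G$, $\mathcal G$-measurable variables $Y_j$, and variables $S_j$ with the following properties.

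- **(R1)** W.o.p., $h_j^s=Y_j+S_j+o(1)$ uniformly over $j\in\mathcal I$, and $(x^0_j,h_j^0,\dots,h_j^{s-1})_{j\in\mathcal I}$ equals a $\mathcal G$-measurable array.
- **(R2)** On a $\mathcal G$-measurable event that holds w.o.p., the $S_j$ are independent given $\mathcal G$, with these conditional laws.
  - If $s=0$, then $S_j$ is a centered sum of independent Bernoulli variables, with variance $(1+o(1))d$.
  - If $s\ge1$, then $S_j=S_j'+S_j''$ with independent summands. Here $S'_j$ is a sum of $M_j\asymp d$ independent fair signs. The term $S_j''=\sum_\nu\Delta_\nu\varepsilon_\nu$ is a sum of $\asymp d^{1/4}$ independent fair signs, with weights $n^{-o(1)}\le\Delta_\nu\le o(1)$.

Time $0$ is regular. Take $\mathcal G=\mathcal F_{-1}$ and
$$S_j=\sum_{l\in V_0}(A_{jl}-P_{jl})x_l^0,\qquad Y_j=h_j^0-S_j,\tag{6}$$
and note that $1-A_{jl}$ is also Bernoulli.

At time $s$, say that node $j$ *follows* a word $\omega\in\{\pm1\}^{s+1}$ if $x_j^0=\omega_0$ and $\omega_{v+1}h_j^v\ge3B$ for all $v<s$.

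**Lemma 6.** *Suppose that the times $0,\dots,s$ are regular.*

*(a) W.o.p., for every test set $\mathcal N$ and every interval $\mathcal J$ of length $|\mathcal J|\ge1$,*
$$\#\{j\in\mathcal N:h_j^s\in\mathcal J\}\le C|\mathcal J||\mathcal N|/\sqrt d.$$
*In particular, $\sum_{j\in\mathcal N}e^{-c|h^s_j|}\le C|\mathcal N|/\sqrt d$ and $\|WD_s\|_\infty\le C\sqrt d$.*

*(b) For each $R\ge1$, the following holds w.o.p. If $\bar u^s\le R$, then for each community there is a word $\omega$ with this property. For every interval $\mathcal J\subset[-R\sqrt d,R\sqrt d]$ with $|\mathcal J|\ge8$, at least $c_R|\mathcal J|n/\sqrt d$ nodes of the community follow $\omega$ and have $h_j^s\in\mathcal J$.*

*Proof.* (a) By (F2), $Y_j+S_j$ falls in a given interval of length $3$ with conditional probability at most $C/\sqrt d$. Since $m/\sqrt d\ge d^{1/10}$, Chernoff's bound shows that w.o.p. at most $Cm/\sqrt d$ nodes of a block do so. Take a union bound over blocks and over intervals with integer endpoints, using $|h^s_j|\le n$. The bound on $WD_s$ follows from $|W_{ij}|\le A_{ij}+\lambda$.

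(b) Choose $R'$ large in terms of $R$. By (4) and (F1), at most $n/20$ nodes have $|h_j^s|>R'\sqrt d/3$. By the Chebyshev and Hoeffding inequalities, w.o.p. at most a tenth of each block has $|S_j|>R'\sqrt d/3$. By (a) at the earlier times, all but $o(n)$ nodes follow some word. Hence, for some $\omega$, at least $2^{-s-3}n$ nodes of the community follow $\omega$ and have $|Y_j|\le R'\sqrt d$.

Now fix a word, a block, and an interval $\mathcal J'\subset[-R\sqrt d,R\sqrt d]$ with integer endpoints and length at least $4$. By (R1), we may treat the set of nodes in the block that follow the word and have $|Y_j|\le R'\sqrt d$ as $\mathcal G$-measurable. By (F2), each of them has $Y_j+S_j\in\mathcal J'$ with conditional probability at least $c_R|\mathcal J'|/\sqrt d$. W.o.p. the number that do is at least half its conditional mean, minus $\log^2n$.

This holds simultaneously for all words, blocks and intervals $\mathcal J'$. Summing over blocks loses $O(n\log^2n/m)=o(n/\sqrt d)$. Finally, each $\mathcal J$ contains such a $\mathcal J'$ with $|\mathcal J'|\ge|\mathcal J|/2$, at distance at least $1$ from the endpoints of $\mathcal J$. ∎

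**Lemma 7.** *Suppose that all times before $s$ are regular. W.o.p., for all $z\in\mathbb R^n$ and all $a,b$,*
$$\Big|z^\top\frac{\partial x^s}{\partial x_a^0}\Big|\le Cd^{s/2}\|z\|_\infty,\qquad \Big|z^\top\frac{\partial x^s}{\partial A_{ab}}\Big|\le Cd^{(s-1)/2}\|z\|_\infty.\tag{7}$$
*For fixed $z$, the same bounds hold in $L^w$ for every fixed $w\ge2$. Moreover, $\|\bar u^s\|_{L^w}\le C_w(d^{s+1}/n)^{1/2}$.*

*Proof.* Put $z^{[v]}=WD_v\cdots WD_{s-1}z$ and $z^{[s]}=z$. The two derivatives equal $z_a^{[0]}$ and
$$\sum_{v<s}\Big(x_b^vf'(h_a^v)z_a^{[v+1]}+x_a^vf'(h_b^v)z_b^{[v+1]}\Big).$$
So (7) follows from Lemma 6(a). The derivatives are always at most $n^C\|z\|_\infty$, which gives the $L^w$ bounds.

Let $z\in\{\mathbf 1,\sigma\}$. Integrating over the pinned value gives $\|\mathsf D_a(z^\top x^s)\|_{L^w}\le C_wd^{s/2}$. By (F3), $\|z^\top x^s\|_{L^w}\le C_w\sqrt n\,d^{s/2}$ in the original system. By the same integration, pinning a variable changes $z^\top x^s$ by at most $C_wd^{s/2}$ in $L^w$. ∎

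**Lemma 8.** *Every time $s\le s_*$ is regular. In particular, Lemmas 6 and 7 apply for $s\le s_*$ and $s\le s_*+1$ respectively.*

*Proof.* Suppose that the times $0,\dots,s$ are regular and that $s<s_*$. Then $d=O(\sqrt n)$. By Lemma 7 and (3), $\|\bar u^s\|_{L^w}\le C_wd^{-1/2}$ for every $w$, so $\bar u^s\le1$ w.o.p. Fix a block $\mathcal I$ and run the construction of Section C.1.

*Step 1: pairs.* Apply Lemma 6(b) in $\mathcal C_+$, with $R=1$, to the intervals $[3B,\sqrt d]$, $[-\sqrt d,-3B]$ and $[3B_0,4B_0]$. On $\mathcal E$ we have $|\hat h_l^v-h_l^v|\le B_0$ for $l\in V_0$. So the nodes of $\mathcal C_+\cap V_0$ that follow a given word all lie in one $s$-class. Also $|\mathcal I\cup Q|=o(n/\sqrt d)$. Thus w.o.p. some $s$-class $\mathcal K$ contains the following disjoint pairs $(l,l')$:

- $\lceil cn\rceil$ *large* pairs, with $\hat h_l^s\ge2B$ and $\hat h_{l'}^s\le-2B$;
- $\lceil nd^{-3/4}\rceil$ *small* pairs, with $\hat h_l^s\ge2B$ and $\hat h_{l'}^s\in[2B_0,5B_0]$.

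By Lemma 5(a), their existence is an $\mathcal F_s$-measurable event, and we choose them $\mathcal F_s$-measurably. By Lemma 5(c), w.o.p. $n_{j\mathcal K}\asymp d$ for all $j\in\mathcal I$.

*Step 2: ownership.* Say that $j\in\mathcal I$ *owns* a pair if exactly one edge joins the pair to $\mathcal I$, and this edge ends at $j$. We claim that w.o.p. each $j$ owns $\asymp d$ large pairs and $\asymp d^{1/4}$ small pairs.

Condition on $\mathcal F_s$. The set $N(j)\cap\mathcal K$ has the law of an independent sample from $\mathcal K$ at rate $n_{j\mathcal K}/|\mathcal K|\asymp d/n$, conditioned on its size. The conditioning event has probability at least $1/(n+1)$, so we may use Chernoff bounds for independent sampling.

It follows that w.o.p. each $j$ is adjacent to $O(d)$ large pairs and $O(d^{1/4})$ small pairs. Since $md=o(n)$, at least half of the pairs of each kind have no neighbor in $\mathcal I\setminus\{j\}$. Condition also on the edges at $\mathcal I\setminus\{j\}$. Under independent sampling, $j$ owns each such pair independently with probability $\asymp d/n$. This proves the claim.

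*Step 3: coins.* Let $\mathcal G$ record $\mathcal F_s$ and all of $A$, with one exception. For an owned pair it records the owner, but not which member receives the edge. By Lemma 5(a), the law of $A$ given $\mathcal F_s$ is invariant under exchanging the edges from $\mathcal I$ to the two members of a pair. So, given $\mathcal G$, the unrecorded choices are independent fair signs $\varepsilon_\nu$. We take $\varepsilon_\nu=1$ when the edge goes to the first member.

Put $\tilde x=f(\bar h^s)$. On $\mathcal E$ we have $W\tilde x=h^{s+1}$. By Lemma 5(a), the coins affect neither $\bar x^s$ nor the values $\bar h^v_j$ for $j\in\mathcal I$ and $v\le s$. They affect $\tilde x_l$ only when $l$ is the second member of an owned small pair.

A pair owned by $j$ has no other neighbor in $\mathcal I$. Its contribution to $(A\tilde x)_j$ is $\varepsilon_\nu$ if it is large. If it is small, the contribution is
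$$1-\Delta_\nu+\Delta_\nu\varepsilon_\nu,\qquad \Delta_\nu=\tfrac12\big(1-f(\hat h_{l'}^s+\bar x_j^s)\big).$$
The argument of $f$ lies in $[2B_0-1,5B_0+1]$, so $n^{-o(1)}\le\Delta_\nu\le o(1)$. All other contributions to $(A\tilde x)_j$ are $\mathcal G$-measurable.

Finally, the coins change each coordinate of $\lambda(J-I)\tilde x$ by at most
$$C\lambda md^{1/4}=O(d^{37/20}/n)=o(1).$$
This proves (R1) and (R2) at time $s+1$. ∎

### C.3 The gain of one update

**Lemma 9.** *Let $s\le s_*$, and let $g$ be bounded.*

*(a) If $g$ is Lipschitz, then w.o.p. $\max_i\big|\sum_{l\in\mathcal C}(A_{il}-P_{il})g(\zeta_l^s)\big|\le C_gB\sqrt d$.*

*(b) If $g$ has two bounded derivatives, then $\frac2n\sum_{l\in\mathcal C}g(\zeta_l^s)=\langle g\rangle_s+o_P(1)$. The deterministic number $\langle g\rangle_s$ may depend on $n$. It is the same for both communities and all systems, and it is zero if $g$ is odd.*

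*Proof.* (a) Use Section C.1 with $\mathcal I=\{i\}$, so that $\bar x=x$. A node outside $V_s$ lies in $\{i\}\cup Q$ or has $|h^v_l|\le2B+1$ for some $v<s$. By Lemma 6(a), these nodes contribute $O(B\sqrt d)$.

For $l\in V_s$, the quantity $\zeta_l^s-A_{il}x_i^s/\sqrt d$ is $\mathcal F_s$-measurable. Substituting it for $\zeta_l^s$ changes the sum by $O(\sqrt d)$. Now apply Lemma 5(c).

(b) Call the average $G$, and let $\langle g\rangle_s$ be its mean in the original system. The symmetry between the communities shows that this mean does not depend on $\mathcal C$. The symmetry $x^0\mapsto-x^0$ shows that it vanishes for odd $g$.

Let $z=(A-P)\xi$, where $\xi_l=g'(\zeta_l^s)\mathbf 1\{l\in\mathcal C\}$. By (a), w.o.p. $\|z\|_\infty\le C_gB\sqrt d$. A derivative of $G$ equals $\frac2{n\sqrt d}z^\top\partial x^s$, plus a term $O(1/(n\sqrt d))$ when the variable is an entry of $A$. By (7), w.o.p. and hence in $L^2$,
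$$|\partial G/\partial x_a^0|\le C_gBd^{s/2}/n,\qquad |\partial G/\partial A_{ab}|\le C_gBd^{(s-1)/2}/n.$$
Integrate over the pinned value and apply the Efron–Stein inequality. Since $\sum_{a<b}P_{ab}\le nd$, we get $\operatorname{Var}G\le C_gB^2d^s/n$, which tends to zero by (3). The same bounds show that pinning changes $G$ by $o(1)$ in $L^2$. ∎

**Lemma 10.** *There are deterministic numbers $\kappa_0,\dots,\kappa_{k-2}\asymp1$ with the following properties.*

*(a) For $1\le s\le k-2$,*
$$\|WD_s\sigma-\kappa_s\sqrt d\,\beta\sigma\|_\infty+\|WD_s\mathbf 1-\kappa_s\sqrt d\,\alpha\mathbf 1\|_\infty=o_P(\sqrt d).$$

*(b) In the system with $x_a^0=y$,*
$$\begin{aligned}[WD_0\sigma]_a&=\kappa_0\sqrt d\,\big(\beta\sigma_a\vartheta(y-\lambda T)+o_P(1)\big),\\ [WD_0\mathbf 1]_a&=\kappa_0\sqrt d\,\big(\vartheta(y-\lambda T)-\ell\vartheta(\lambda T)+o_P(1)\big).\end{aligned}$$

*Proof.* By Lemma 7, $\bar u^s=o_P(1)$ for all $s\le k-2$.

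(a) Take the decomposition (R1)–(R2), and drop the index $j$. Let $\Pi(z)=\sum_{i\in\mathbb Z}f'(z+2i)$. This function is $2$-periodic, is Lipschitz uniformly in $n$, and has mean one. By (F2) and the exponential decay of $f'$, uniformly in $z$,
$$\mathbb E[f'(z+S')\mid\mathcal G]=2\varphi_{\sqrt M}(z)\,\Pi(z+M)+O(1/d).$$

We substitute $z=Y+S''$. Since $|S''|\le Cd^{1/4}$, the Gaussian factor changes by $o(d^{-1/2})$. For each fixed integer $i\ne0$,
$$\big|\mathbb E[e^{\sqrt{-1}\,\pi iS''}\mid\mathcal G]\big|=\prod_\nu|\cos(\pi i\Delta_\nu)|\le\exp\Big(-c\sum_\nu\Delta_\nu^2\Big)\to0.$$
Thus $S''$ is asymptotically uniform modulo $2$, and $\mathbb E[\Pi(Y+M+S'')\mid\mathcal G]\to1$ uniformly in $Y$. With $\tau^2=M/d\asymp1$, we obtain
$$\sqrt d\;\mathbb E[f'(Y+S)\mid\mathcal G]=2\varphi_\tau(Y/\sqrt d)+o(1).$$

Fix $\epsilon\in(0,1)$. By the central limit theorem,
$$\mathbb E\big[\varphi_\epsilon\big((Y+S)/\sqrt d\big)\mid\mathcal G\big]=\varphi_{\sqrt{\tau^2+\epsilon^2}}(Y/\sqrt d)+o(1)=\varphi_\tau(Y/\sqrt d)+O(\epsilon).$$
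Here and below, $n$ is large in terms of $\epsilon$, and the constant in $O(\epsilon)$ does not depend on $\epsilon$.

The variables $\sqrt d f'(Y_j+S_j)-2\varphi_\epsilon((Y_j+S_j)/\sqrt d)$ are conditionally independent within a block. Their absolute values and conditional variances are at most $C_\epsilon\sqrt d$. Since $m/\sqrt d\ge d^{1/10}$, Bernstein's inequality shows that their block averages are $O(\epsilon)$ w.o.p. The $o(1)$ error in (R1) is harmless, by the bound on $f''$ and Lemma 6(a).

Next replace $h^s_j/\sqrt d$ by $\zeta_j^s$ inside $\varphi_\epsilon$, using (4) and $\bar u^s=o_P(1)$. Lemma 9 and (F1) then give, with probability $1-o(1)$ and simultaneously for all test sets,
$$\frac{\sqrt d}{|\mathcal N|}\sum_{j\in\mathcal N}f'(h_j^s)=2\langle\varphi_\epsilon\rangle_s+O(\epsilon).\tag{8}$$

Define $\kappa_s=\frac{\sqrt d}n\,\mathbb E\sum_jf'(h_j^s)$ in the original system. Lemma 6(a) gives $\kappa_s\le C$, and Lemma 6(b) with $\mathcal J=[-4,4]$ gives $\kappa_s\ge c$. The left side of (8) is bounded w.o.p. and is always $O(\sqrt d)$. We may therefore take expectations, which gives $\kappa_s=2\langle\varphi_\epsilon\rangle_s+O(\epsilon)$.

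Since $\epsilon$ is arbitrary, the left side of (8) is $\kappa_s+o_P(1)$, uniformly over test sets. Substitute this and the degree estimates of (F1) into
$$[WD_sz]_i=\sum_jA_{ij}f'(h_j^s)z_j-\lambda\sum_{j\ne i}f'(h_j^s)z_j,\qquad z\in\{\sigma,\mathbf 1\}.\tag{9}$$
This proves (a).

(b) Use the decomposition (6). Hoeffding's inequality for the edges inside a block shows that w.o.p.
$$|Y_j|\le\sqrt d\,\bar u^0+O(\sqrt m\log n),$$
and the right side is $o_P(\sqrt d)$. Row $a$ is $\mathcal G$-measurable because $a$ is marked, and
$$h_j^0\in\mathbb Z+A_{ja}y-\lambda T+O(\lambda).$$
Also $\frac12\sum_{i\in\mathbb Z}f'(i+z)\to\vartheta(z)$ uniformly in $z$. By (F2), with $\kappa_0=\sqrt{2/\pi}$, uniformly in $j$,
$$\sqrt d\;\mathbb E[f'(h_j^0)\mid\mathcal G]=\kappa_0\,\vartheta(A_{ja}y-\lambda T)+o_P(1).$$

Apply Bernstein's inequality in each block, as in (a). The average of $\sqrt df'(h_j^0)$ over $N(a)\cap\mathcal C$ is then $\kappa_0\vartheta(y-\lambda T)+o_P(1)$. Since $|N(a)|=o(n)$ w.o.p., its average over $\mathcal C$ is $\kappa_0\vartheta(\lambda T)+o_P(1)$. Now use (9) with $i=a$ and $s=0$. ∎

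### C.4 Contraction

**Lemma 11.** *There is a constant $R_0$ such that the following holds w.o.p. in the original system. Suppose that $\min|u^s_\pm|\ge R_0$ for some $s\le k$. If $u_+^su_-^s<0$, then $\mathcal S_k$ occurs. If $u_+^su_-^s>0$ and $\alpha\ne0$, then $\mathcal U_k$ occurs.*

*Proof.* Let $\mathcal X=\{\pm\sigma\}$ in the first case and $\mathcal X=\{\pm\mathbf 1\}$ in the second. By (F1), for each $x^*\in\mathcal X$ there is $x^{**}\in\mathcal X$ such that $x_j^{**}(Wx^*)_j\ge3c_1d$ for all $j$. Here $c_1>0$ depends only on $\alpha$ and $\beta$, and $x^{**}=x^*$ in the first case.

Let $x\in[-1,1]^n$, $\eta=\|x-x^*\|_1$ and $x'=\tanh(t_nWx)$. If $\eta\le c_2n$ with $c_2$ small, then $\|(\mathbb EW)(x-x^*)\|_\infty\le c_1d$. Since $\|(A-P)(x-x^*)\|_2^2\le Cd\eta$, at most $C\eta/d$ coordinates of $(A-P)(x-x^*)$ exceed $c_1d$ in absolute value. Hence
$$\|x'-x^{**}\|_1\le C\eta/d+2ne^{-2t_nc_1d}.\tag{10}$$
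If moreover $\eta\le c_1d$, then $\|W(x-x^*)\|_\infty\le c_1d$, so
$$\|x'-x^{**}\|_\infty\le2e^{-4t_nc_1d}.\tag{11}$$

By (F1), at most $Cn/R_0^2$ nodes have $|\zeta_j^s|>R_0/2$. For large $R_0$, (4) therefore places $x^{s+1}$ within $\ell_1$ distance $c_2n$ of $\mathcal X$, and the same holds for the untruncated iterate. Since $n=O(d^k)$, a further $k$ applications of (10) reduce this distance to $O(1)$. From then on (11) applies at every step. This covers all times from $2k+2$ onward, with $c_0=tc_1$. ∎

## References

1. I. Benjamini, S.-O. Chan, R. O'Donnell, O. Tamuz and L.-Y. Tan. Convergence, unanimity and disagreement in majority dynamics on unimodular graphs and random graphs. *Stochastic Process. Appl.* 126, 2016.
2. P. Bickel, D. Choi, X. Chang and H. Zhang. Asymptotic normality of maximum likelihood and its variational approximation for stochastic blockmodels. *Ann. Statist.* 41, 2013.
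3. D. Blei, A. Kucukelbir and J. McAuliffe. Variational inference: a review for statisticians. *J. Amer. Statist. Assoc.* 112, 2017.
4. S. Boucheron, G. Lugosi and P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.
5. D. Burkholder. Distribution function inequalities for martingales. *Ann. Probab.* 1, 1973.
6. D. Chakraborti, J. H. Kim, J. Lee and T. Tran. Majority dynamics on sparse random graphs. arXiv:2105.12709.
7. N. Fountoulakis, M. Kang and T. Makai. Resolution of a conjecture on majority dynamics: rapid stabilisation in dense random graphs. arXiv:1910.05820.
8. G. Goel and A. Sah. Majority dynamics on sparse random graphs. arXiv:2609.14957.
9. W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58, 1963.
10. S. Jaffe. A new bound in majority dynamics on random graphs. arXiv:2503.14401.
11. J. H. Kim and B. Tran. A new density limit for unanimity in majority dynamics on random graphs. arXiv:2503.07447.
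12. J. Lei and A. Rinaldo. Consistency of spectral clustering in stochastic block models. *Ann. Statist.* 43, 2015.
13. X. Li and C. M. Le. Variational inference: posterior threshold improves network clustering accuracy in sparse regimes. arXiv:2301.04771.
14. B. Liu, J. Wang and M.-C. Yue. Optimal community recovery by spectrally initialized variational EM in general stochastic block models. arXiv:2610.04376.
15. J. Pitman. Probabilistic bounds on the coefficients of polynomials with only real zeros. *J. Combin. Theory Ser. A* 77, 1997.
16. P. Sarkar, Y. X. R. Wang and S. S. Mukherjee. When random initializations help: a study of variational inference for community detection. *J. Mach. Learn. Res.* 22(22), 2021. Statement numbers refer to arXiv:1905.06661.
17. M. Yin, Y. X. R. Wang and P. Sarkar. A theoretical case study of structured variational inference for community detection. *AISTATS*, 2020.
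18. A. Y. Zhang and H. H. Zhou. Theoretical and computational guarantees of mean field variational inference for community detection. *Ann. Statist.* 48, 2020.
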